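\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\dR}{\dot{\mathbb R}^{n+1}}
\newcommand{\sn}{\mathsf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Two-phase Navier-Stokes equations: a short proof]
{A short proof of well-posedness and analyticity for two-phase
Navier-Stokes flow with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

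\begin{abstract}
Pr\"uss and Simonett proved that the two-phase Navier-Stokes equations with
surface tension are well-posed in $L_p$ near a flat interface at rest, and that
the solution and the interface are real analytic for positive times. We give a
short proof of their theorem. The linear theory rests on the heat equation,
scalar Fourier multipliers and the energy identity. Existence, uniqueness and
analyticity are then read off from a single contraction.
\end{abstract}
\maketitle

{\small\noindent
{\bf Mathematics Subject Classification (2020):}
Primary: 35R35. Secondary: 35Q30, 76D03, 76D45.\\
{\bf Key words:} Two-phase flow, surface tension, maximal regularity,
analyticity.}

\section{Introduction and Main Results}
This paper concerns two immiscible, viscous, incompressible fluids which fill
$\R^{n+1}$, $n\ge1$, and meet along a moving graph. At time $t$ the fluid
regions and the interface are
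\[
\Omega_\pm(t)=\{(x,y)\in\R^n\times\R:\ \pm(y-h(t,x))>0\},\qquad
\Gamma(t)=\{y=h(t,x)\}.
\]
The density $\rho$ and the viscosity $\mu$ take constant values
$\rho_\pm,\mu_\pm>0$ in $\Omega_\pm(t)$, and $\sigma>0$ is the coefficient of
surface tension. With $\Omega(t)=\Omega_+(t)\cup\Omega_-(t)$, the velocity $u$,
the pressure $q$ and the height $h$ obey
\begin{equation}\label{NS}
\left\{
\begin{aligned}
\rho(\partial_tu+(u\cdot\nabla)u)-\mu\Delta u+\nabla q&=0,\quad \dv u=0
  &&\text{in }\Omega(t),\\
-\jump{\mu D(u)-qI}\nu&=\sigma\kappa\nu &&\text{on }\Gamma(t),\\
\jump{u}=0,\quad V&=u\cdot\nu &&\text{on }\Gamma(t),\\
u(0)=u_0,\quad h(0)&=h_0.
\end{aligned}\right.
\end{equation}
Here $D(u)=\nabla u+(\nabla u)^{\sf T}$, the jump $\jump{\cdot}$ is the upper
trace minus the lower one, $\nu$ is the upward unit normal, $V$ is the normal
velocity, and $\kappa=\dv_x\big(\nabla h/\sqrt{1+|\nabla h|^2}\,\big)$.
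We write $\Omega_0=\Omega(0)$, $\nu_0=\nu(0)$,
$\R^{n+1}_\pm=\{\pm y>0\}$ and $\dR=\R^{n+1}_+\cup\R^{n+1}_-$.
Derivatives and norms on $\Omega_0$ and $\dR$ are taken in the two components
separately.

\begin{theorem}[Pr\"uss and Simonett \cite{PS10}]\label{main}
Let $p>n+3$, $t_0>0$ and $J=[0,t_0]$. There is $\eps_0>0$ such that the
following holds whenever
\[
\|u_0\|_{W^{2-2/p}_p(\Omega_0)}+\|h_0\|_{W^{3-2/p}_p(\R^n)}\le\eps_0
\]
and
\begin{equation}\label{comp}
\jump{\mu D(u_0)\nu_0-\mu(\nu_0\cdot D(u_0)\nu_0)\nu_0}=0,\quad
\dv u_0=0\ \text{ in }\Omega_0,\quad \jump{u_0}=0.
\end{equation}
\begin{itemize}
\item[(a)] Problem \eqref{NS} has a classical solution on $(0,t_0)$ for which
$h$ and $(\bar u,\pi)(t,x,y):=(u,q)(t,x,y+h(t,x))$ satisfy
\begin{equation}\label{class}
\begin{aligned}
&\bar u\in H^1_p(J;L_p(\R^{n+1}))\cap L_p(J;H^2_p(\dR)),\quad
 \nabla\pi\in L_p(J\times\dR),\\
&\jump{\pi}\in W^{1/2-1/2p}_p(J;L_p(\R^n))\cap L_p(J;W^{1-1/p}_p(\R^n)),\\
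&h\in W^{2-1/2p}_p(J;L_p(\R^n))\cap H^1_p(J;W^{2-1/p}_p(\R^n))\\
&\qquad\cap W^{1/2-1/2p}_p(J;H^2_p(\R^n))\cap L_p(J;W^{3-1/p}_p(\R^n)).
\end{aligned}
\end{equation}
\item[(b)] It is the only solution in the class \eqref{class}, up to adding a
function of $t$ to the pressure.
\item[(c)] The set $\mathcal M=\bigcup_{0<t<t_0}\{t\}\times\Gamma(t)$ is a real
analytic manifold, and $(u,q)$ is real analytic on
$\mathcal O=\{(t,x,y):0<t<t_0,\ y\ne h(t,x)\}$.
\end{itemize}
\end{theorem}

\begin{remarks}
(a) This is Theorem 1.1 of \cite{PS10}, and \eqref{class} is the uniqueness
class of Theorem 6.3 there. As in that paper, the pressure jump is analytic on
$\mathcal M$ as well.
\smallskip\\
(b) The competing solution in part (b) need not be small. We prove uniqueness
in the larger class $\EE(J)$ of Section 2, which involves no fractional time
derivatives.
\end{remarks}

We briefly review earlier work. The two-phase problem was studied in
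$L_2$-based spaces by Denisova \cite{De94} and Tanaka \cite{Ta93}. For a single
fluid, Beale \cite{Be84} showed that the free surface gains regularity.
Theorem~\ref{main} has been extended to include gravity \cite{PS11} and to
other geometries \cite{KPW13,PS16}. Its core is maximal regularity for the
linearized problem. In \cite{PS10} the Dirichlet-to-Neumann operator of the
Stokes system is computed and inverted, with homogeneous spaces of negative
order, and a second symbol is then analyzed for the height. This uses the
$H^\infty$-calculus and the theorems of Dore-Venni and Kalton-Weis. Shibata
and Shimizu \cite{SS11} derived $L_p$-$L_q$ estimates from explicit solution
formulas. Kajiwara \cite{Ka22} shortened their argument by concentrating on the
Lopatinskii determinant and its cofactors; there, too, surface tension is
added in a second stage.

The present proof uses no result on the Stokes system and no operator-valued
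functional calculus. The classical facts it needs are listed as (A)--(D) in
Section 2. It is short for three reasons.

First, no determinant or boundary symbol is computed. We write all interface
conditions, including surface tension, as one square linear system, and treat
the only ratio that violates parabolic scaling as an independent parameter.
The parameters then range over a compact set, so it suffices to show that the
system has trivial kernel. This follows from the energy identity.

Second, volume forces are removed by a heat equation and one reflected
potential. The remaining interface data lie in the ordinary trace spaces of
the heat equation, and spaces of negative order never appear.

Third, the parameters that yield analyticity are present from the start, and
they do not affect the compatibility conditions. Any fixed extension of the
initial values therefore serves for all parameters. One contraction gives
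existence, uniqueness and analyticity, and no auxiliary parameter-dependent
problems are needed.

Several ingredients are borrowed. The flattening, and the recovery of the
velocity from the pressure through a heat equation, follow \cite{PS10}.
Obtaining analyticity from parameters is an idea of Masuda \cite{Ma80} and
Angenent \cite{An90}, applied to free boundaries in \cite{EPS03}; our change of
variables is a variant of the one in \cite{PS10}. Lemma~\ref{le:Q} is
essentially \cite[Lemma 2.1]{SS11}, and our class for $h$ corresponds to the
one in \cite{SS11,Ka22}. The use of homogeneity and compactness goes back at
least to \cite{AV64}. Checking a Lopatinskii-Shapiro condition by integration
by parts is a standard device, see for instance \cite{HP16}, as is proving
uniqueness by duality. The limiting values of our extra parameter play the
part of the asymptotic Lopatinskii-Shapiro conditions of Denk, Pr\"uss and
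Zacher \cite{DPZ08}.

Section 2 sets up the transformed equations and the function spaces. Sections 3
and 4 treat the linearization, first for data on the interface and then in
general. Theorem~\ref{main} is proved in Section 5.

\section{Reduction to a Flat Interface}
From now on we write $u=(v,w)\in\R^n\times\R$ for the flattened velocity
$\bar u$, and $z=(u,\pi,h)$. The traces on $y=0$ are $\gamma_\pm$, or $\gamma$
if they agree, and $\chi_\pm$ is the indicator function of $\R^{n+1}_\pm$.
Let $Q=\nabla\Delta^{-1}\dv$ be the projection onto gradient fields in the
whole space $\R^{n+1}$.

For small $a=(a_0,a',a_{n+1})\in\R\times\R^n\times\R$ and $t\in J$ put
\[
\Theta_a(t,x,y)=\big(t+ta_0,\ x+ta',\ y+ta_{n+1}\beta(y)\big),\qquad
\beta(y)=\frac{y^2}{1+y^2},
\]
and $m=1+ta_{n+1}\beta'(y)$. We always assume $m\ge1/2$ and $|a_0|\le1/2$.
The map $\Theta_a$ preserves the sign of $y$ and is the identity for $t=0$,
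and $m=1$ if $t=0$ or $y=0$. Take $z\circ\Theta_a$ as the unknown, and call it
$(u,\pi,h)$ again. By the chain rule, the physical derivatives in space and
time become $\cD=(\cD_1,\dots,\cD_{n+1})$ and $\cD_0$, where
\begin{gather*}
\cD_{n+1}=m^{-1}\partial_y,\qquad
\cD_j=\partial_j-\partial_jh\,\cD_{n+1}\quad(1\le j\le n),\\
(1+a_0)\cD_0=\partial_t-\sum_{j=1}^na_j\cD_j
 -(a_{n+1}\beta+\partial_th)\cD_{n+1}.
\end{gather*}
Let $E=\cD u+(\cD u)^{\sf T}$, and let $\sn=(-\nabla h,1)$ and
$\mathsf t_j=(e_j,\partial_jh)$ be normal and tangent vectors to the interface.
Define $N(z,a)=(N_1,\dots,N_5)$ by
\begin{equation}\label{N}
\begin{aligned}
N_1&=\rho\big(\cD_0u+(u\cdot\cD)u\big)-\mu(\cD\cdot\cD)u+\cD\pi,\\
N_2&=QR,\qquad R:=(mv,\ w-v\cdot\nabla h),\\
N_3&=-\big(\mathsf t_j\cdot\jump{\mu E}\sn\big)_{1\le j\le n},\\
N_4&=\jump{\pi}-|\sn|^{-2}\,\sn\cdot\jump{\mu E}\sn
      -\sigma\dv_x\big(|\sn|^{-1}\nabla h\big),\\
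N_5&=(1+a_0)^{-1}(\partial_th-a'\cdot\nabla h)-\gamma u\cdot\sn .
\end{aligned}
\end{equation}
The condition $\jump u=0$ will be part of the function space. Then $R$ has no
jump and $\dv R=m\,\cD\cdot u$, so $N_2=0$ expresses incompressibility. The
equations $N_3=0$ and $N_4=0$ are the tangential and normal parts of the stress
condition, and $N_5=0$ is the kinematic condition. Thus the equations in
\eqref{NS} are equivalent to $N(z,0)=0$, and
\begin{equation}\label{cov}
N(z,0)=0\quad\Longrightarrow\quad N(z\circ\Theta_a,a)=0 .
\end{equation}
We have $N(0,a)=0$, and the linearization of $N(\cdot,0)$ at $z=0$ is
\begin{multline*}
Lz=\big(\rho\partial_tu-\mu\Delta u+\nabla\pi,\ \ Qu,\ \
 -\jump{\mu(\partial_yv+\nabla_xw)},\\
 \jump{\pi-2\mu\partial_yw}-\sigma\Delta h,\ \ \partial_th-\gamma w\big).
\end{multline*}

We turn to the function spaces, using the same notation for scalar and vector
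functions. For $1<p<\infty$ and $I=\R$ or $I=[0,T]$ let
\begin{align*}
X&=H^1_p(I;L_p(\R^{n+1}))\cap L_p(I;H^2_p(\dR)),\qquad
X_c=\{u\in X:\jump u=0\},\\
Y_0&=W^{1-1/2p}_p(I;L_p(\R^n))\cap L_p(I;W^{2-1/p}_p(\R^n)),\\
Y_1&=W^{1/2-1/2p}_p(I;L_p(\R^n))\cap L_p(I;W^{1-1/p}_p(\R^n)),\\
Z&=H^1_p(I;W^{2-1/p}_p(\R^n))\cap L_p(I;W^{3-1/p}_p(\R^n)).
\end{align*}
Let $\Pi$ be the Banach space of functions on $\dR$, modulo one common
constant, with finite norm
$\|\nabla\pi\|_{L_p(\dR)}+\|\jump\pi\|_{W^{1-1/p}_p(\R^n)}$. Solutions and data
will lie in
\begin{align*}
\EE(I)&=X_c\times L_p(I;\Pi)\times Z,\\
\FF(I)&=L_p(I\times\R^{n+1})\times QX_c\times Y_1\times
 L_p(I;W^{1-1/p}_p(\R^n))\times L_p(I;W^{2-1/p}_p(\R^n)).
\end{align*}
For $I=\R$ we put $\lambda=1+\partial_t$. The covariables of $(t,x)$ are
$(\tau,\xi)$, and a Fourier multiplier and its symbol are denoted by the same
letter, so that $\lambda=1+i\tau$. We set $r=|\xi|$ and $\zeta=\xi/|\xi|$.
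A linear operator is called \emph{causal} if it preserves the property of
vanishing for $t<0$. We use the following classical facts.
\medskip\\
{\bf (A) Traces} (\cite[Chapters II, IV]{LSU68}, \cite[Section III.4.10]{Am95}).
The maps $\gamma_\pm:X\to Y_0$ and $\gamma_\pm\nabla:X\to Y_1$ are bounded, and
$\gamma_\pm$ and $\gamma_\pm\partial_y$ are onto. In particular $\nabla_x$ maps
$Y_0$ to $Y_1$, which gives bounded maps
\begin{equation}\label{Z}
Z\ni h\mapsto(h,\nabla h,\nabla^2h)\in Y_0\times Y_0\times Y_1,\qquad
Y_0\hookrightarrow Y_1 .
\end{equation}
Let $I=[0,T]$ and $p>3$. Then $X\hookrightarrow C(I;W^{2-2/p}_p(\dR))$ and
$Z\hookrightarrow C(I;W^{3-2/p}_p(\R^n))$, and in both cases evaluation at
$t=0$ has a bounded right inverse. An element of $X$, $Y_0$ or $Y_1$ that
vanishes at $t=0$ extends to the same space over $\R$, by even reflection at
$t=T$ and by zero outside $[0,2T]$.
\medskip\\
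{\bf (B) The heat equation} (\cite[Chapter IV]{LSU68}, \cite{Pr02}).
Let $I=\R$, $c>0$ and $f\in L_p$. In either half-space, the equation
$\lambda u-c\Delta u=f$, with Dirichlet datum in $Y_0$ or with Neumann datum in
$Y_1$, has a unique solution of class $X$. The solution operators are bounded
and causal. Consequently the Dirichlet-to-Neumann map of $\lambda-\Delta$,
\[
b=\sqrt{\lambda+r^2}:\ Y_0\to Y_1,
\]
is an isomorphism, and $b$ and $b^{-1}$ are causal.
\medskip\\
{\bf (C) Potentials} (\cite[Chapters III, V]{St70}).
The Poisson integral $Pg=e^{-r|y|}g$ satisfies
$\|\nabla Pg\|_{L_p(\dR)}\le C\|g\|_{W^{1-1/p}_p(\R^n)}$. The operator $Q$ is a
bounded, formally symmetric projection in $L_p(\R^{n+1})$. Its range consists
of the gradient fields and its kernel of the solenoidal fields.
\medskip\\
{\bf (D) Multipliers} (\cite[Section IV.6]{St70}).
Let $\cA$ be the algebra of smooth functions $\psi(\lambda,\xi)$ on
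$\{\re\lambda\ge1,\ \xi\neq0\}$, holomorphic in $\lambda$, such that
$|\lambda|^j|\xi|^{|\alpha|}\partial_\lambda^j\partial_\xi^\alpha\psi$ is
bounded for all $j$ and $\alpha$. Each $\psi\in\cA$ is bounded on
$L_p(\R\times\R^n)$ by the Marcinkiewicz theorem, and causal by the
Paley-Wiener theorem. It is then bounded on $Y_0$, $Y_1$ and
$L_p(\R;W^s_p(\R^n))$, $s>0$, since their norms are built from $L_p$-norms of
derivatives and differences.
\medskip

By the quotient rule, $1/\psi\in\cA$ if $\psi\in\cA$ and $\inf|\psi|>0$.
The algebra contains $1/\lambda$ and the components of $\zeta$. It also
contains every $\psi(\lambda,r)$ that is smooth on
\[
\Sigma=\{(\lambda,r):\re\lambda\ge0,\ r\ge0\}\setminus\{(0,0)\},
\]
holomorphic in $\lambda$, and invariant under one of the scalings
$(\lambda,r)\mapsto(k^2\lambda,kr)$ or $(\lambda,r)\mapsto(k\lambda,kr)$,
$k>0$. Indeed, each $\lambda^jr^l\partial_\lambda^j\partial_r^l\psi$ is again
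invariant and continuous on $\Sigma$, hence bounded.

The next lemma shows in particular that $Q$ is a bounded projection in $X_c$,
so that $QX_c$ is a closed subspace of $X_c$.

\begin{lemma}\label{le:Q}
Suppose $R\in H^1_p(I;L_p(\R^{n+1}))$, and its distributional divergence in
$\R^{n+1}$ belongs to $L_p(I;H^1_p(\dR))$. Then $QR\in X_c$, with the
corresponding estimate.
\end{lemma}
\begin{proof}
Let $d=(d',d_{n+1})=QR$. By (C), $d\in H^1_p(I;L_p)$. Comparing symbols gives
$\partial_jd=Q(e_j\dv R)$ in $\R^{n+1}$ for $1\le j\le n+1$. Hence $\nabla d$
and $\nabla_x\nabla d$ are in $L_p$, and $\jump d=0$. Finally,
$\partial_yd=(\nabla_xd_{n+1},\ \dv R-\dv_xd')$ shows that
$\partial_y^2d\in L_p$ in each half-space.
\end{proof}

\section{The Linearized Problem with Data on the Interface}
In this section $I=\R$. Complex-valued solutions suffice, as one may take real
parts. We consider
\begin{equation}\label{int}
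\left\{
\begin{aligned}
\rho\lambda u-\mu\Delta u+\nabla\pi=0,\quad\dv u&=0&&\text{in }\dR,\\
\jump v=g_0,\quad\jump w&=0&&\text{on }\R^n,\\
-\jump{\mu(\partial_yv+\nabla_xw)}&=g_v&&\text{on }\R^n,\\
\jump{\pi-2\mu\partial_yw}-\sigma\Delta h&=g_w&&\text{on }\R^n,\\
\lambda h-\gamma w&=g_h&&\text{on }\R^n.
\end{aligned}\right.
\end{equation}

\begin{proposition}\label{pr:int}
Let $1<p<\infty$. For $g_0,g_h\in Y_0$ and $g_v,g_w\in Y_1$, problem
\eqref{int} has a solution $(u,\pi,h)\in X\times L_p(\R;\Pi)\times Z$, given by
a bounded causal operator.
\end{proposition}
\begin{proof}
(i) \emph{A linear system for the traces.}
Fix $\re\lambda\ge0$ and $\xi=r\zeta\ne0$, read $\nabla$ as
$(i\xi,\partial_y)$, and let $b_\pm=\sqrt{r^2+\rho_\pm\lambda/\mu_\pm}$. Note
that $b$ and $b_\pm$ are smooth and have positive real part on all of $\Sigma$.
Given $v_\pm\in\C^n$ and $\pi_\pm\in\C$, put
\begin{equation}\label{c}
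c_\pm=\pm\frac1{b_\pm}\Big(i\zeta\cdot v_\pm
 +\frac{\pi_\pm}{\mu_\pm(b_\pm+r)}\Big),\qquad w_\pm=rc_\pm .
\end{equation}
For $\pm y>0$ let $\pi=\pi_\pm e^{-r|y|}$, and let $u=(v,w)$ be the
exponentially decaying solution of
\begin{equation}\label{ode}
\mu_\pm(b_\pm^2-\partial_y^2)u=-\nabla\pi,\qquad u(0\pm)=(v_\pm,w_\pm).
\end{equation}
Multiplying by $e^{-b_\pm|y|}$ and integrating over the half-line, we find
\begin{equation}\label{dy}
\pm\mu_\pm\partial_yu(0\pm)=-\mu_\pm b_\pm(v_\pm,w_\pm)
 -\frac{\pi_\pm}{b_\pm+r}\,(i\xi,\mp r).
\end{equation}
By \eqref{c}, the last component reads $\partial_yw(0\pm)=-i\xi\cdot v_\pm$.
So $\dv u$ vanishes at $y=0\pm$. Since $\pi$ is harmonic, $\dv u$ is annihilated
by $b_\pm^2-\partial_y^2$, and it decays. Hence $\dv u=0$, and the first line of
\eqref{int} holds.

Now introduce
\begin{equation}\label{theta}
\theta=\frac r{\lambda+r},\qquad H=r(\lambda+r)h,
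\end{equation}
so that $r^2h=\theta H$ and $r\lambda h=(1-\theta)H$. By \eqref{dy}, the five
interface conditions in \eqref{int} are equivalent to
\begin{equation}\label{sys}
\begin{aligned}
b(v_+-v_-)&=bg_0,\\
b^2(c_+-c_-)&=0,\\
\sum_\pm\Big(\mu_\pm b_\pm v_\pm+\frac{ir\pi_\pm}{b_\pm+r}\,\zeta
 \mp i\mu_\pm r^2c_\pm\zeta\Big)&=g_v,\\
\sum_\pm\pm\big(\pi_\pm+2i\mu_\pm r\,\zeta\cdot v_\pm\big)
 +\sigma\theta H&=g_w,\\
(1-\theta)H-r^2c_+&=rg_h .
\end{aligned}
\end{equation}
After inserting \eqref{c}, this is a square system
\[
M(\lambda,r,\zeta,\theta)\,U=(bg_0,0,g_v,g_w,rg_h),\qquad
U=(bv_+,bv_-,\pi_+,\pi_-,H)\in\C^{2n+3}.
\]
The entries of $M$ are polynomials in
\begin{equation}\label{entries}
\zeta,\quad\theta,\quad r/b,\quad b_\pm/b,\quad b/b_\pm,\quad b/(b_\pm+r).
\end{equation}
For the moment we regard $\theta\in\C$ as an independent variable. Then $M$ is
defined and continuous for all $(\lambda,r)\in\Sigma$, including $r=0$, and it
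is invariant under $(\lambda,r)\mapsto(k^2\lambda,kr)$.
\smallskip\\
(ii) \emph{$M$ is invertible if $(\lambda,r)\in\Sigma$, $|\zeta|=1$,
$\re\big(\theta(1-\bar\theta)\big)\ge0$ and $(r,\theta)\ne(0,1)$.}

Let $MU=0$. Suppose first that $r>0$, and let $(u,\pi)$ be as in (i). Then
$\dv u=0$ and $\rho\lambda u=\dv(\mu D(u)-\pi I)$ for $y\ne0$, while
\eqref{sys} says that
\[
\jump u=0,\qquad\jump{\mu D(u)-\pi I}e_{n+1}=\sigma\theta He_{n+1},\qquad
rw(0)=(1-\theta)H .
\]
Multiply the differential equation by the complex conjugate of $u$ and
integrate by parts. This gives the energy identity
\[
\lambda\int_\R\rho|u|^2\,dy+\frac12\int_\R\mu|D(u)|^2\,dy
 +\frac\sigma r\,\theta(1-\bar\theta)|H|^2=0 .
\]
All three terms have nonnegative real part, so $D(u)=0$. In particular
$\partial_yw=0$ and $\partial_yv+i\xi w=0$, and decay forces $u=0$. Then
$\pi_\pm=0$ by \eqref{ode}. The last two lines of \eqref{sys} now give
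$\theta H=(1-\theta)H=0$, so $U=0$.

Suppose next that $r=0$, so that $\lambda\ne0$ and $\theta\ne1$. The first and
third lines of \eqref{sys} give $v_+=v_-$ and $(\mu_+b_++\mu_-b_-)v_+=0$, hence
$v_\pm=0$. The fifth gives $H=0$, and then the fourth gives $\pi_+=\pi_-$.
Since $c_\pm=\pm\pi_\pm/(\rho_\pm\lambda)$, the second line yields $\pi_\pm=0$.
\smallskip\\
(iii) \emph{With $\theta$ as in \eqref{theta}, the entries of $M^{-1}$ belong
to $\cA$.}

The functions \eqref{entries} belong to $\cA$. By Cramer's rule we only need a
positive lower bound for $|\det M|$ when $\re\lambda\ge1$ and $r>0$. For such
arguments $\theta(1-\bar\theta)=r\bar\lambda/|\lambda+r|^2$ has nonnegative
real part, which means that $|\theta-\frac12|\le\frac12$. Moreover, if
$r^2\le|\lambda|$, then $r\le|\lambda|$ and so $|\theta|\le|1-\theta|$. After
rescaling $(\lambda,r)$ with $\theta$ kept fixed, the argument of $M$ therefore
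lies in the set defined by
\begin{gather*}
(\lambda,r)\in\Sigma,\quad|\lambda|+r^2=1,\quad|\zeta|=1,\quad
|\theta-\tfrac12|\le\tfrac12,\\
\text{and}\quad\big(\,r^2\ge\tfrac12\ \text{ or }\ |\theta|\le|1-\theta|\,\big).
\end{gather*}
This set is compact and contains no point with $(r,\theta)=(0,1)$. The bound
follows from (ii) and the continuity of $M$.
\smallskip\\
(iv) \emph{Construction of the solution.}
By (B), (D) and (iii),
\[
U:=M^{-1}\big(bg_0,\,0,\,g_v,\,g_w,\,(r/b)\,bg_h\big)\in Y_1 .
\]
This defines $v_\pm\in Y_0$ and $\pi_\pm,H\in Y_1$. Formula \eqref{c} expresses
$bw_\pm$ in terms of $U$ with coefficients in $\cA$, and so defines
$w_\pm\in Y_0$. Put $\pi=P\pi_\pm$ in $\R^{n+1}_\pm$; then
$\pi\in L_p(\R;\Pi)$ by (C). Let $u\in X$ be the solution given by (B) of
\[
\rho\lambda u-\mu\Delta u=-\nabla\pi,\qquad\gamma_\pm u=(v_\pm,w_\pm),
\]
and let $h=\lambda^{-1}(w_++g_h)$, so that $h,\lambda h\in Y_0$. All these
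operations are bounded and causal.

If the Fourier transforms of the data are smooth and compactly supported in
$\{\xi\ne0\}$, then (i) applies at each frequency. It shows that \eqref{int}
holds and that $\nabla^2h=-(\zeta\otimes\zeta)\theta H$. Such data are dense in
$Y_0$ and $Y_1$, so both statements hold for all data. The second one gives
$\nabla^2h\in Y_1$, hence $h\in Z$.
\end{proof}

\section{The Full Linearized Problem}
Let $I=[0,T]$. We denote by ${}_0\EE(I)$ the space of $z\in\EE(I)$ with
$u(0)=0$ and $h(0)=0$. For $p>3$ we denote by ${}_0\FF(I)$ the space of
$(f,d,g_v,g_w,g_h)\in\FF(I)$ with $d(0)=0$ and $g_v(0)=0$.

\begin{theorem}\label{th:lin}
Let $p>3$ and $T>0$. Then $L:{}_0\EE(I)\to{}_0\FF(I)$ is an isomorphism. If
$F\in{}_0\FF(I)$ vanishes on a subinterval $[0,s]$, then so does $L^{-1}F$.
\end{theorem}
\begin{proof}
Let $L_\lambda$ be the operator $L$ with $\partial_t$ replaced by $\lambda$.
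In (i)--(iii) we allow any $p\in(1,\infty)$ and solve
$L_\lambda z=(f,d,g_v,g_w,g_h)$ in $\EE(\R)$, for data in $\FF(\R)$ that vanish
for $t<0$. All functions constructed there vanish for $t<0$.
\smallskip\\
(i) \emph{We may assume $d=0$, $g_w\in Y_1$ and $g_h\in Y_0$.}
Let $h_1=\lambda^{-1}(1-\theta)g_h$. By (D), the functions $h_1$,
$\lambda h_1$ and $\nabla h_1=i\zeta\theta g_h$ lie in
$L_p(\R;W^{2-1/p}_p(\R^n))$, so $h_1\in Z$. Put
\[
z_1=\big(d,\ \chi_+P(g_w+\sigma\Delta h_1),\ h_1\big)\in\EE(\R)
\]
and subtract $L_\lambda z_1$ from the data. The second component becomes $0$,
and the fourth becomes $2\jump{\mu\partial_yd_{n+1}}\in Y_1$. The fifth becomes
$\theta g_h+\gamma d_{n+1}=-i\zeta\cdot\nabla h_1+\gamma d_{n+1}$, which is in
$Y_0$ by \eqref{Z}.
\smallskip\\
(ii) \emph{There is $(u_2,\pi_2)\in X\times L_p(\R;\Pi)$ with}
\begin{equation}\label{force}
\rho\lambda u_2-\mu\Delta u_2+\nabla\pi_2=f,\quad\dv u_2=0\ \text{ in }\dR,
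\qquad\jump{w_2}=0,\quad\jump{\pi_2}\in Y_1 .
\end{equation}
By linearity and symmetry we may suppose that $f=0$ for $y<0$. Let
$\tilde u\in X_c$ solve $\rho\lambda\tilde u-\mu\Delta\tilde u=f$ with
$\gamma_\pm\tilde u=0$; thus $\tilde u=0$ for $y<0$. By Lemma~\ref{le:Q},
$Q\tilde u=\nabla\phi$ belongs to $X_c$. As $\Delta\phi=\dv\tilde u$, the
function $\phi$ is harmonic for $y<0$. Add to it the image term
\[
\Phi(t,x,y)=\phi(t,x,y)
 +\frac{\rho_--\rho_+}{\rho_-+\rho_+}\,\sgn(y)\,\phi(t,x,-|y|).
\]
Then
\[
\nabla\Phi\in X,\qquad\Delta\Phi=\dv\tilde u\ \text{ in }\dR,\qquad
\jump{\partial_y\Phi}=0,\qquad\jump{\rho\Phi}=0 .
\]
Changing $\phi$ by a constant changes $\rho\Phi$ by a constant common to both
sides, so $\rho\Phi$ is a well-defined element of $H^1_p(\R;\Pi)$. The pair
\[
u_2=\tilde u-\nabla\Phi,\qquad\pi_2=\lambda(\rho\Phi)-\mu\dv\tilde u
\]
satisfies \eqref{force}; note that
$\jump{\pi_2}=-\jump{\mu\dv\tilde u}\in Y_1$ by (A).
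\smallskip\\
(iii) After subtracting $(u_2,\pi_2,0)$ we are left with problem \eqref{int},
where $g_0=-\jump{v_2}$. By (A) and \eqref{force} the new data satisfy
$g_0,g_h\in Y_0$ and $g_v,g_w\in Y_1$. Proposition~\ref{pr:int} gives a
solution $(u_3,\pi_3,h_3)$. The field $u_2+u_3$ has no jump and no divergence,
so it lies in $X_c$ and is annihilated by $Q$. This solves the problem on $\R$.
\smallskip\\
(iv) \emph{Surjectivity.} Let $p>3$. Given $F\in{}_0\FF(I)$, extend $e^{-t}F$
to $\R$ as in (A), solve by (i)--(iii), multiply by $e^t$ and restrict to $I$.
The result is a solution of $Lz=F$ in ${}_0\EE(I)$. For $F=(f,0,0,0,0)$ the
same procedure works for every exponent in $(1,\infty)$.
\smallskip\\
(v) \emph{Injectivity.} Let $z\in{}_0\EE(I)$ and $Lz=(f,0,0,0,0)$, and let $p'$
be the conjugate exponent. For almost every $t$ and every solenoidal
$\varphi\in H^1_{p'}(\R^{n+1})$, integration by parts gives
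\begin{equation}\label{green}
\int f\cdot\varphi=\int\rho\,\partial_tu\cdot\varphi
 +\frac12\int\mu D(u):D(\varphi)
 -\sigma\int_{\R^n}\Delta h\;\gamma\varphi_{n+1}.
\end{equation}
To justify this for the pressure, write $\pi(t)$ as the sum of a function in
$H^1_p(\dR)$ and a function without jump. The gradient of the latter
annihilates $\varphi$ by (C).

Given $f'\in L_{p'}(I\times\R^{n+1})$, step (iv) provides a solution
$z'=(u',\pi',h')$ of $Lz'=(f',0,0,0,0)$ in the space ${}_0\EE(I)$ with exponent
$p'$. It satisfies the analogue of \eqref{green}. Let
$\langle\phi,\psi\rangle=\int_0^T\!\int\phi(t)\cdot\psi(T-t)$. For this pairing
$\partial_t$ is symmetric on functions that vanish at $t=0$. Testing each
equation with the other velocity at time $T-t$, and using
$\gamma w=\partial_th$ and $\gamma w'=\partial_th'$, we obtain
\[
\langle f,u'\rangle=\langle\rho\,\partial_tu,u'\rangle
 +\tfrac12\langle\mu D(u),D(u')\rangle
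 +\sigma\langle\nabla h,\partial_t\nabla h'\rangle=\langle f',u\rangle .
\]
If $f=0$, it follows that $u=0$, since $f'$ is arbitrary. The equations then
give $h=0$, $\nabla\pi=0$ and $\jump\pi=0$.

Thus $L$ is bijective. It is bounded by (A) and Lemma~\ref{le:Q}, and hence an
isomorphism. The last assertion of the theorem is injectivity on $[0,s]$.
\end{proof}

\section{The Nonlinear Problem}
Throughout this section $p>n+3$, and the time interval is $J=[0,t_0]$ unless
another one is indicated.

\begin{proposition}\label{pr:N}
The map $N$ is real analytic from a neighborhood of $(0,0)$ in
$\EE\times\R^{n+2}$ to $\FF$, and $\partial_zN(0,0)=L$. On this neighborhood
$N_4-\jump\pi$ and $\gamma u\cdot\sn$ are analytic with values in $Y_1$ and
$Y_0$, respectively.
\end{proposition}
\begin{proof}
By (A) and Sobolev's theorem,
\begin{equation}\label{emb}
X\hookrightarrow C(J;BU\!C^1(\dR)\cap H^1_p(\dR)),\qquad
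Z\hookrightarrow C(J;BU\!C^2(\R^n)),
\end{equation}
and $\partial_th,\partial_t\nabla h\in L_p(J;L_\infty(\R^n))$ for $h\in Z$. The
product rule shows that $X$ is a Banach algebra, and hence so is
$Y_0=\gamma_+X$. The space $Y_1=\gamma_+\partial_yX$ embeds into
$C(J;BU\!C(\R^n))$. Its norm involves only first differences, so it is a Banach
algebra too. Recall that bounded multilinear maps are analytic.

Each term of $N_1$ contains exactly one of the factors
\[
\partial_tu,\quad\nabla u,\quad\nabla^2u,\quad\nabla\pi,\quad
\partial_th\,\partial_yu,
\]
all of which lie in $L_p(J\times\R^{n+1})$. Apart from $\rho$ and $\mu$, its
other factors are among $u$, $\nabla h$, $\nabla^2h$, $(1+a_0)^{-1}$, $a'$,
$a_{n+1}\beta$, $m^{-1}$ and $\partial_ym$. These depend analytically on $(z,a)$
with values in $L_\infty$.

For $N_2$ we apply Lemma~\ref{le:Q}. The field $R$ is a polynomial in $(z,a)$,
and
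\begin{align*}
\partial_tR&=\big(\partial_t(mv),\
 \partial_tw-\partial_tv\cdot\nabla h-v\cdot\partial_t\nabla h\big),\\
\dv R&=m\dv_xv+\partial_yw-\nabla h\cdot\partial_yv .
\end{align*}
The bounds above control $R$ and $\partial_tR$ in $L_p$, and $\dv R$ in
$L_p(J;H^1_p(\dR))$.

Since $m=1$ on $y=0$, the expressions $N_3$ and $N_4-\jump\pi$ are power series
without constant term in $\gamma_\pm\nabla u$, $\nabla h$ and $\nabla^2h$. By
(A) these series converge in the algebra $Y_1$ for small $z$. Finally,
$\gamma u\cdot\sn=\gamma w-\gamma v\cdot\nabla h$ is a polynomial in the algebra
$Y_0$, and $\partial_th,\nabla h\in L_p(J;W^{2-1/p}_p(\R^n))$. This covers
$N_5$.
\end{proof}

The values of $N_2$ and $N_3$ at $t=0$ depend only on $(u(0),h(0))$, and not on
$\pi$ or $a$. We call $(u_0,h_0)\in W^{2-2/p}_p(\dR)\times W^{3-2/p}_p(\R^n)$
\emph{compatible} if these two values vanish and $\jump{u_0}=0$.

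\begin{theorem}\label{th:nl}
There are $\eps,\delta>0$ such that the following holds for all compatible
$(u_0,h_0)$ of norm at most $\eps$.
\begin{itemize}
\item[(a)] For $|a|<\delta$ the problem
\begin{equation}\label{Pa}
N(z,a)=0,\qquad(u(0),h(0))=(u_0,h_0)
\end{equation}
has a solution $z^a\in\EE$, with $(z^a,a)$ in the neighborhood of
Proposition~\ref{pr:N}. The map $a\mapsto z^a$ is real analytic.
\item[(b)] If $|a|<\delta$ and $0<T\le t_0$, every solution of \eqref{Pa} in
$\EE([0,T])$ is the restriction of $z^a$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) By (A), the initial values have extensions to $X$ and $Z$. The jump of the
extended velocity lies in $Y_0$ and vanishes at $t=0$. By (A) and (B) it is
also the jump of an element of $X$ that vanishes at $t=0$, and we subtract this
element. We obtain $z^*=(u^*,0,h^*)\in\EE$ with the given initial values and
$\|z^*\|\le C\eps$. By compatibility, $N(z^*+e,a)\in{}_0\FF$ for all small
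$e\in{}_0\EE$ and $a$. So Theorem~\ref{th:lin} allows us to define
\[
K_a(e)=e-L^{-1}N(z^*+e,a)\in{}_0\EE .
\]
(ii) Let $C_0=\|L^{-1}\|$. Choose $\delta>0$ such that the conclusions of
Proposition~\ref{pr:N} hold, and $\|\partial_zN(z,a)-L\|\le1/(2C_0)$, for
$\|z\|<3\delta$ and $|a|<\delta$. Since $N(0,a)=0$, we can then choose $\eps$
such that
\[
\|z^*\|\le\delta\quad\text{and}\quad C_0\|N(z^*,a)\|\le\delta/4
\quad\text{for }|a|<\delta .
\]
On the closed ball $\BB\subset{}_0\EE$ of radius $\delta$ about $0$, the map
$K_a$ has Lipschitz constant at most $1/2$, and $\|K_a(0)\|\le\delta/4$. It
therefore maps $\BB$ into itself and has a unique fixed point $e^a\in\BB$, and
$\|e^a\|\le\delta/2$. As $\|\partial_eK_a\|\le1/2$, the analytic implicit
function theorem shows that $a\mapsto e^a$ is analytic. This proves (a), with
$z^a=z^*+e^a$.
\smallskip\\
(iii) Let $\tilde z\in\EE([0,T])$ solve \eqref{Pa}; the formulas \eqref{N} make
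sense whatever its size. Extend $\tilde z-z^a$ to some $\eta\in{}_0\EE(J)$, and
by zero to $t<0$. Let $s\in[0,T]$ be maximal such that $\eta=0$ for $t<s$, and
suppose $s<T$. Translations are continuous in ${}_0\EE$, so for small
$\tau\in(0,T-s)$ we have
\[
e^a+\eta-\eta(\cdot-\tau)\in\BB .
\]
On $[0,s+\tau]$ this function equals $\tilde z-z^*$. Hence the closed set
\[
\BB'=\{e\in\BB:\ z^*+e=\tilde z\ \text{ on }[0,s+\tau]\}
\]
is not empty. For $e\in\BB'$ the function $N(z^*+e,a)$ vanishes on
$[0,s+\tau]$, so $K_a(e)=e$ there by Theorem~\ref{th:lin}. Thus $K_a$ maps
$\BB'$ into itself, and its fixed point $e^a$ lies in $\BB'$. This means that
$\eta=0$ on $[0,s+\tau]$, contradicting the choice of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) \emph{Existence and uniqueness.}
For $\eps_0\le1$ the maps $(x,y)\mapsto(x,y\pm h_0(x))$ have uniformly bounded
first and second derivatives. By the chain rule and a change of variables,
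$u_0(x,y+h_0(x))$ has norm at most $C\eps_0$ in $W^{2-2/p}_p(\dR)$. Condition
\eqref{comp} says precisely that the flattened data are compatible. So
Theorem~\ref{th:nl} applies for small $\eps_0$. Let $z=(u,\pi,h)$ be the
solution for $a=0$.

By Proposition~\ref{pr:N}, the equations $N_4=0$ and $N_5=0$ give
$\jump\pi\in Y_1$ and $\partial_th\in Y_0$. Together with \eqref{Z} this is
\eqref{class}. Conversely, every solution in the class \eqref{class} belongs to
$\EE$, so uniqueness follows from Theorem~\ref{th:nl}(b).
\smallskip\\
(ii) \emph{Analyticity of the velocity and the interface.}
Fix $T<t_0$, and let $|a|<\delta$ with $(1+a_0)T\le t_0$. Then
$z\circ\Theta_a\in\EE([0,T])$ by the chain rule, because $\beta$, $\beta'$ and
$\beta''$ are bounded and $\nabla h\in L_p(J;W^{2-1/p}_p(\R^n))$. This function
has the same initial values as $z$. By \eqref{cov} and Theorem~\ref{th:nl}(b),
\begin{equation}\label{ident}
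z\circ\Theta_a=z^a=(u^a,\pi^a,h^a)\quad\text{on }[0,T].
\end{equation}
Fix $(t,x,y)$ with $0<t<T$ and $y\ne0$. Point evaluations are bounded on $X$ by
\eqref{emb}, so $a\mapsto u(\Theta_a(t,x,y))=u^a(t,x,y)$ is analytic near $0$.
Since $t\beta(y)\neq0$, the map $a\mapsto\Theta_a(t,x,y)$ is an affine
bijection of $\R^{n+2}$. Therefore $u$ is analytic near $(t,x,y)$, and hence on
$(0,t_0)\times\dR$. The same argument, applied to $h^a\in Z$ and
$\jump{\pi^a}\in Y_1$, shows that $h$ and $\jump\pi$ are analytic on
$(0,t_0)\times\R^n$.
\smallskip\\
(iii) \emph{Analyticity of the pressure.}
For $a=(a_0,0,0)$ and $0<t<T$, identity \eqref{ident} gives
\[
\int_0^{(1+a_0)t}\pi(s)\,ds=(1+a_0)\int_0^t\pi^a(s)\,ds\quad\text{in }\Pi .
\]
The right-hand side is analytic in $a_0$. So the primitive of $\pi$ is an
analytic map $(0,t_0)\to\Pi$, and so is $\pi$ after modification on a null set.
By Morrey's inequality, elements of $\Pi$ are H\"older continuous on each
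closed half-space. With the normalization $\pi(t,0,-1)=0$, point evaluations
are bounded on $\Pi$, locally uniformly in the point. Hence $\pi$ is continuous
up to $y=0$ from either side, and $\pi(t,0,\pm1)$ is analytic in $t$. By (ii)
and the equation $N_1=0$, the field $\cD\pi$, and with it $\nabla\pi$, is
analytic on $(0,t_0)\times\dR$. Integrating $\nabla\pi$ along segments that
start at $(0,\pm1)$ shows that $\pi$ is analytic there.
\smallskip\\
(iv) By (ii), (iii) and \eqref{emb}, all terms in the differential equations
and interface conditions are continuous for $0<t<t_0$, and the initial values
are attained uniformly. The solution is therefore classical. The set
$\mathcal M$ is the graph of the analytic function $h$, and the physical
velocity and pressure $(u,\pi)(t,x,y-h(t,x))$ are analytic on $\mathcal O$.
\end{proof}

\end{document}
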